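\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{qstn}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\tr{\operatorname{tr}}
\def\Hess{\operatorname{Hess}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\cY{\mathcal{Y}}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\fm{\mathfrak{m}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Harmonic curvature and Pontryagin numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourguignon proved in 1981 that a metric with harmonic curvature on a compact oriented four-manifold of nonzero signature is Einstein. We extend his theorem to every dimension $4k$, the role of the signature being played by the Pontryagin number $s_k$ which detects indecomposability in the rational cobordism ring. No Pontryagin number other than the multiples of $s_k$ has this property. In particular, all harmonic-curvature metrics on $\bbC\mathrm{P}^{2k}$, on $\mathbb{H}\mathrm{P}^k$ with $k\ge2$, and on the Cayley plane are Einstein. We also show that, in dimension eight, harmonic curvature and any nonzero Pontryagin number force the Ricci tensor to be parallel. Both results follow from theorems about real-analytic Codazzi tensors, with no assumptions on curvature or on eigenvalue multiplicities.
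\end{abstract}

\maketitle

\section*{Introduction}
Harmonicity of the curvature tensor $R$ of a Riemannian metric is the condition $\operatorname{div}R=0$. It holds precisely when the Ricci tensor is a Codazzi tensor, and it is the Yang--Mills equation for the Levi-Civita connection \cite[Chapter 16]{besse}. Einstein metrics satisfy it. The other compact examples listed or constructed by Derdzinski and Piccione \cite{dp} are conformally flat, or are locally products or warped products. A classification of the compact examples is unknown even in dimension four \cite{d25}.

In that dimension there is, however, a topological obstruction to being non-Einstein. By a theorem of Bourguignon \cite{bourguignon}, {\it a harmonic-curvature metric on a compact oriented four-manifold of nonzero signature is Einstein}. One is thus led to the following problem.

\begin{qstn}\label{which}
Which Pontryagin numbers of compact oriented $4k$-manifolds have the property that their nonvanishing forces every metric with harmonic curvature to be Einstein?
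\end{qstn}

Here a Pontryagin number is any rational linear combination of the usual ones. The closest earlier work for $k>1$ is that of Derdzinski and Shen \cite{ds}, who determined the algebraic restrictions which a Codazzi tensor imposes on $R$. Their results make all Pontryagin forms vanish where the eigenvalues are simple, and those of top degree vanish where some multiplicity is odd. Further pointwise results of this kind appear in \cite{mm,dekok}. They leave open the case in which all multiplicities are even.

We answer Question~\ref{which} for all $k$. Write the total Pontryagin class of a compact oriented $4k$-manifold $M$ formally as $\prod_i(1+x_i^2)$, and let $s_k(M)=\sum_ix_i^{2k}[M]$. Thus, $s_1$ is three times the signature. According to Corollary~\ref{einst},
\begin{equation}\label{ans}
\textit{if $s_k(M)\ne0$, every harmonic-curvature metric on $M$ is Einstein.}
\end{equation}
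This applies to $\bbC\mathrm{P}^{2k}$, to $\mathbb{H}\mathrm{P}^k$ with $k\ge2$, and, for any $M$, to at least one of $M$ and $M\#\bbC\mathrm{P}^{2k}$. The multiples of $s_k$ are the only Pontryagin numbers for which (\ref{ans}) is true (Remark~\ref{sharp}). We derive (\ref{ans}) from Theorem~\ref{main}, which states that, when $s_k(M)\ne0$, a real-analytic Codazzi tensor must be a constant multiple of the metric. Along the way we find that {\it a compact oriented eight-manifold with harmonic curvature and some nonzero Pontryagin number has parallel Ricci tensor}.

The reason for the appearance of $s_k$ is easy to see if a Codazzi tensor has $\ell$ eigenvalues of constant multiplicities, all greater than one. Each eigenbundle $V_a$ is then tangent to a Riemannian foliation, so that $s_k(V_a^\perp)=0$ by Pasternack's theorem \cite{pasternack}. As $s_k$ is additive under Whitney sums, summation over $a$ gives $(\ell-1)s_k(M)=0$. The difficulty is that eigenvalues may collide, the foliations may be singular where they do, and the singularities may carry residues.

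We show that the hypothesis $s_k(M)\ne0$ itself rules out such singularities. A transgression along the leaves, using conformal tractors, excludes leaves which are two-dimensional or conformally flat (Sections~\ref{il}--\ref{pm}). The remaining leaves turn out to be covered by compact homogeneous spaces of a special kind (Section~\ref{h1}), for which a root computation yields three rigidity properties (Section~\ref{h2}). These imply that the eigenprojections have bounded derivatives (Section~\ref{ce}), and the argument of the preceding paragraph then goes through (Section~\ref{pt}).

\section{Notations and preliminaries}\label{pr}
Throughout, $(M,g)$ is a compact, connected, oriented, real-analytic Riemannian manifold of dimension $n=4k$. We write $\la\,,\ra=g$, $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,Z')=\la R(X,Y)Z,Z'\ra$. In an orthonormal frame $R$ is a skew-symmetric matrix of $2$-forms. Products of forms are exterior products, and ${}^T$ is the transpose. The symbol $\varPhi(R)$ stands for a polynomial in the forms $\tr R^{2j}$ which is an $n$-form. The Pontryagin numbers are integrals $\int_M\varPhi(R)$, and $s_k(M)$ is a nonzero constant times $\int_M\tr R^{2k}$.

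Let $R$ be an algebraic curvature tensor on a Euclidean space. We call an orthogonal splitting $\bigoplus_aE_a$ {\it adapted\/} to $R$ if $R(E_a,E_b,E_c,E_d)=0$ unless $(c,d)$ equals $(a,b)$ or $(b,a)$. For $a\ne b$, the {\it mixed component\/} $R(E_a,E_b,E_a,E_b)$ then lies in $S^2E_a^*\otimes S^2E_b^*$, by the first Bianchi identity. A self-adjoint operator $J$ is {\it compatible\/} with $R$ if the cyclic sum of $R(X,Y)JZ$ over $X,Y,Z$ is zero. The Ricci identity shows that Codazzi tensors are compatible with the curvature. The next lemma is due to Derdzinski and Shen \cite{ds}; see also \cite{mm}.

\begin{lemma}\label{dshen}
A self-adjoint operator is compatible with $R$ if and only if its eigenspaces form an adapted splitting.
\end{lemma}
\begin{proof}
For eigenvectors $X_1,\dots,X_4$ with eigenvalues $j_1,\dots,j_4$, set $p=R_{1234}$, $q=R_{2314}$, $r=R_{3124}$, so that $p+q+r=0$. Compatibility gives $j_3p+j_1q+j_2r=j_4p+j_2q+j_1r=0$. Hence $(j_3+j_4-j_1-j_2)p=0$, and likewise for $q$ and $r$. If $p\ne0$, one of $q,r$ is nonzero, and so $(j_3,j_4)$ is $(j_1,j_2)$ or $(j_2,j_1)$. The converse follows from $p+q+r=0$.
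\end{proof}

The reflection in a summand of an adapted splitting preserves $R$. Therefore
\begin{equation}\label{odd}
\text{$\varPhi(R)=0$ if an adapted splitting has a summand of odd dimension.}
\end{equation}
For columns $u,v$ of $1$-forms, let $v\diamond u=vu^T+uv^T$. The following computation also underlies the conformal invariance of Pontryagin forms \cite{avez}.

\begin{lemma}\label{strip}
If $R$ is a skew-symmetric matrix of $2$-forms, $Ru=0$ and $v^Tu=0$, then $\tr(R+v\diamond u)^p=\tr R^p$ for all $p\ge2$.
\end{lemma}
\begin{proof}
As $u^Tu=0$, the matrix $R_t=R+t\,v\diamond u$ has $R_tu=0$ and $u^TR_t=0$. Thus $d(\tr R_t^p)/dt=p\tr[(v\diamond u)R_t^{p-1}]=0$.
\end{proof}

\begin{remark}\label{mixed}
Given an adapted splitting, $a\ne b$ and $J\in S^2E_a^*$, one may add $J\otimes g$ to the mixed component in $S^2E_a^*\otimes S^2E_b^*$ without changing $\tr R^p$. Namely, take $u$ to be the coframe of $E_b$, and $v$ the image under $J$ of the coframe of $E_a$.
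\end{remark}

The word {\it subanalytic\/} will mean globally subanalytic in the charts of a fixed finite atlas of $M$, formed by relatively compact coordinate balls. We use the following standard facts \cite{dm}. Subanalytic sets and functions are closed under first-order definitions, including differentiation. Subanalytic sets have finitely many components, and the finite fibres of a subanalytic map have bounded cardinality. Each point in the closure of a bounded subanalytic set is the endpoint of an arc in that set which is analytic up to the endpoint (curve selection). Finally, by the \L ojasiewicz inequality, a subanalytic function $u$ on a bounded set grows at most like a negative power of the distance to a nowhere dense subanalytic set, and so
\begin{equation}\label{log}
\log(1+|u|)\ \text{ is square-integrable.}
\end{equation}
We call a differential form {\it tame\/} if, in each chart, it is a finite sum of terms $u_0\,du_1\cdots du_p$, where $u_0$ is bounded and Borel, while $u_1,\dots,u_p$ are bounded, smooth and subanalytic. A bundle-valued form is tame if its components are. Tame forms constitute an algebra. By the area formula and the bound on finite fibres, {\it tame $n$-forms are integrable}.

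\section{Codazzi tensors and their eigenspace foliations}\label{ct}
From now on $B$ is a real-analytic Codazzi tensor on $(M,g)$, that is, a self-adjoint endomorphism of $TM$ for which $C(X,Y,Z)=\la(\nabla_XB)Y,Z\ra$ is totally symmetric. Let $\ell$ be the maximum number of its distinct eigenvalues, and $U$ the set where the maximum is attained. The complement of $U$ is a proper analytic subset of $M$. On $U$ we have the eigenvalues $\lambda_a$, eigenbundles $V_a$ and eigenprojections $P_a$, $a=1,\dots,\ell$.

\begin{remark}\label{merom}
Along an analytic curve in $M$ which meets $U$, the $\lambda_a$ and $P_a$, suitably labelled, are analytic in the parameter, by Rellich's theorem \cite[Section II.6]{kato}. On $U$ one has $d\lambda_a=\tr(P_a\nabla B)/\tr P_a$ and $\nabla P_a=\sum_{b\ne a}[P_b(\nabla B)P_a+P_a(\nabla B)P_b]/(\lambda_a-\lambda_b)$. Hence all covariant derivatives of $\lambda_a$ and $P_a$, in all directions, are meromorphic along the curve.
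\end{remark}

In order to follow one eigenvalue while the others collide, consider the set $\cN$ of all $(x,\lambda)\in M\times\bbR$ such that $\lambda$ is an eigenvalue of $B_x$ whose multiplicity stays constant near $x$. This is a bounded subanalytic $n$-manifold, and $\cN\to M$ is a local diffeomorphism, with $\ell$ sheets over $U$. We pull all tensors back to $\cN$, and set $V=\operatorname{Ker}(B-\lambda)$. The rank $m$ of $V$ is constant on each component. In this section and in Sections~\ref{il}--\ref{tf} we assume that $2\le m<n$.

Let $S$ be the inverse of $B-\lambda$ on $V^\perp$. Differentiating $BX=\lambda X$ and using the symmetry of $C$ one finds, for sections $X,X'$ of $V$ and $Y$ of $V^\perp$, that $X\lambda=0$ and
\begin{equation}\label{umb}
(\nabla_XX')^\perp=\la X,X'\ra H,\qquad\nabla\lambda=(\lambda-B)H,\qquad(\nabla_YX)^\perp=(\nabla^\perp_XS)S^{-1}Y,
\end{equation}
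with a section $H$ of $V^\perp$. Thus, $V$ is integrable, with totally umbilical leaves. As $R(V,V)V\subseteq V$ by Lemma~\ref{dshen}, the Codazzi equation of the leaves gives $\nabla^\perp_XH=0$. The open subanalytic sets $\cN_r=\{|H|<r\}$ are therefore {\it saturated}, in the sense of being unions of leaves.

By (\ref{umb}), $[X,Y]^\perp=S\nabla_X^\perp(S^{-1}Y)$. Hence $Y$ is {\it basic\/} (projectable to the local leaf spaces) if and only if $S^{-1}Y$ is parallel along the leaves. Consequently, the leaves have flat normal bundles, and the foliation is Riemannian, with the transverse metric $|\theta|^2$, where $\theta=B-\lambda$ is treated as a $V^\perp$-valued $1$-form. The flows of basic sections of $V^\perp$ map leaves conformally to leaves. The next lemma is the analogue of a theorem of Reckziegel \cite{reckziegel} on curvature surfaces.

\begin{lemma}\label{compl}
The leaves are complete. Those in any one $\cN_r$ have uniformly bounded geometry of all orders.
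\end{lemma}
\begin{proof}
A leaf geodesic $\gamma$, together with $H$, solves the system
\begin{equation}\label{crc}
\nabla_{\dot\gamma}\dot\gamma=|\dot\gamma|^2H,\qquad\nabla_{\dot\gamma}H=-|H|^2\dot\gamma,
\end{equation}
whose solutions in $M$ with $H\perp\dot\gamma$ exist for all time and depend analytically on the initial data. Let $\gamma$ be defined in $\cN$ on $[0,T)$, $T<\infty$. Variations of $\gamma$ through leaf geodesics then have bounded variation fields. Their normal components are the fields $Sy$, with $y$ parallel and arbitrary. So $S$ is bounded on $[0,T)$, and $\lambda$ has multiplicity exactly $m$ at $\gamma(T)\in M$. Near $\gamma(T)$, the $m$ eigenvalues close to $\lambda$ define an analytic subbundle. On it $B$ is scalar over an open set, and hence everywhere. Thus $(\gamma(T),\lambda)\in\cN$. The last clause follows since the exponential maps of the leaves are given by (\ref{crc}), with initial data in a compact set.
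\end{proof}

Let $\psi$ be the projection onto $V^\perp$, viewed as a $V^\perp$-valued $1$-form, so that $\psi=S\theta$. The Codazzi equation and (\ref{umb}) give $d^{\nabla^\perp}\theta=\la H,\theta\ra\psi$, and $\psi^T\theta=0$. Hence the metric connection
\begin{equation}\label{bas}
D=\nabla^\perp+\psi H^T-H\psi^T
\end{equation}
in $V^\perp$ has $d^D\theta=0$. It is therefore the pullback of the Levi-Civita connection of the local leaf spaces. We denote its curvature by $\varOmega$.

Let $L$ be the universal covering of a leaf, and $\cY$ the space of parallel normal fields along $L$. Using $\theta$, we identify forms on $\cN$ along $L$ with forms on $L$ having coefficients in the exterior algebra $\Lambda\cY^*$. They are bigraded, and $d_L$ denotes the exterior derivative of $L$. Both $\theta$ and $\varOmega$ are constant on $L$. Let $X_1,\dots,X_m$ be a local orthonormal frame of $L$, with the coframe $e=(e^i)$, so that $\epsilon=(e,\psi)$ is a coframe of $M$. The subscripts in $\psi_j$, $\psi_{ij}$, $S_j$, $S_{ij}$ denote covariant derivatives on $L$, and repeated ones are summed over. We set
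\[
\zeta=\nabla^\perp H-\la H,\psi\ra H,\qquad A(X,X')Y=R(X,Y)X',\qquad A_{ij}=A(X_i,X_j).
\]
Each $A_{ij}$ is a self-adjoint endomorphism of $V^\perp$ commuting with $B$.

\begin{lemma}\label{gauss}
Relative to $V\oplus V^\perp$, with $R^L$ denoting the curvature of $L$,
\begin{equation}\label{rnt}
R=R^\natural+v\diamond\epsilon,\qquad R^\natural=\begin{bmatrix}R^L&-(e^i\psi_{ij})^T\\ e^i\psi_{ij}&\varOmega-\psi_j\psi_j^T\end{bmatrix},
\end{equation}
where $v=(-|H|^2e/2,\ \zeta+|H|^2\psi/2)$. In particular, $\psi_{ij}=A_{ij}\psi+\delta_{ij}\zeta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{dshen}, the tangential, mixed and normal blocks of $R$ have the bidegrees $(2,0)$, $(1,1)$, $(0,2)$, and only these need to be computed. By (\ref{umb}), $(\nabla X_j)^\perp=\psi_j+e^jH$. The Gauss equation makes the first block equal to $R^L-|H|^2ee^T$. The second is the covariant exterior derivative of $\psi_j+e^jH$. Since that of $e^j$ equals
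\begin{equation}\label{tor}
\psi_j^T\psi+e^j\la H,\psi\ra,
\end{equation}
the block is $e^i\psi_{ij}-e^j\zeta$. The third is $R^\perp-\psi_j\psi_j^T$, for the curvature $R^\perp$ of $\nabla^\perp$, while (\ref{bas}) gives $\varOmega=R^\perp-\zeta\diamond\psi-|H|^2\psi\psi^T$ in bidegree $(0,2)$.
\end{proof}

Define $F=F_jX_j$ and $f$ by $F_j=\psi^T\psi_j$ and $f=\psi^T\zeta$. Self-adjointness of $A_{ij}$, and the first Bianchi identity for the normal block of $R$, now read
\begin{equation}\label{ckf}
\text{a)}\quad\nabla_iF_j=\psi_i^T\psi_j+f\delta_{ij},\qquad\text{b)}\quad\varOmega\psi+F_j\psi_j-f\psi=0.
\end{equation}
As $\psi_i^T\psi_j$ is skew-symmetric in $i,j$, it follows that {\it $F$ is a conformal vector field on $L$ with coefficients in\/} $\Lambda^2\cY^*$. Its components are
\begin{equation}\label{fyz}
F_{yz}=\la[S,S_j]z,y\ra X_j,\qquad y,z\in\cY.
\end{equation}
By (\ref{tor}), $F_{yz}$ is the $V$-component of the Lie bracket of basic fields extending $Sy$ and $Sz$.

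\section{Codazzi tensors and Pontryagin numbers}\label{mr}
The following two theorems are proved in Sections~\ref{pt} and~\ref{pm}, respectively.

\begin{theorem}\label{main}
Let $(M,g)$ be a compact, connected, oriented, real-analytic Riemannian manifold of dimension $4k$ with $s_k(M)\ne0$. Then every real-analytic Codazzi tensor on $(M,g)$ is a constant multiple of $g$.
\end{theorem}

\begin{theorem}\label{multp}
Let $B$ be a real-analytic Codazzi tensor on a compact, connected, oriented, real-analytic Riemannian $4k$-manifold with some nonzero Pontryagin number. Then, on every component of $\cN$, the multiplicity $m$ is even, $m\ge4$, and the Weyl tensor of the leaves is not identically zero. In particular, $B$ has at most $k$ distinct eigenvalues.
\end{theorem}

\begin{corollary}\label{einst}
Let a smooth metric $g$ on a compact, connected, oriented $4k$-manifold $M$ have harmonic curvature.
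\begin{enumerate}
\item[(a)] If $s_k(M)\ne0$, then $g$ is Einstein.
\item[(b)] If $k=2$ and some Pontryagin number of $M$ is nonzero, then the Ricci tensor of $g$ is parallel.
\end{enumerate}
\end{corollary}
\begin{proof}
DeTurck and Goldschmidt \cite{dg} showed that $g$ is real-analytic in suitable coordinates. The theorems thus apply to $B=\mathrm{Ric}$, which gives (a). In (b), if $g$ is not Einstein, $B$ has on $U$ two eigenvalues of multiplicity four. Each is constant along its own eigenbundle, and their sum is constant, as so is the scalar curvature. Hence both are locally constant. By (\ref{umb}), both eigenbundles are totally geodesic, and so they are parallel.
\end{proof}

\begin{remark}\label{sharp}
One has $s_k(\bbC\mathrm{P}^{2k})=2k+1$ and $s_k(\mathbb{H}\mathrm{P}^k)=2k+2-4^k$, while $|s_4|=84$ for the Cayley plane, and $s_k=d(2k+2-d^{2k})$ for a smooth hypersurface of degree $d$ in $\bbC\mathrm{P}^{2k+1}$. Also, $s_k$ is additive under connected sums. By Thom's theorem \cite[\S\S16--18]{ms}, the kernel of $s_k$ in the rational cobordism group is spanned by products of two or more complex projective spaces. Each such product carries non-Einstein metrics with parallel Ricci tensor. The Pontryagin numbers sought in Question~\ref{which} are therefore exactly the multiples of $s_k$.
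\end{remark}

\begin{remark}
Theorem~\ref{main}, applied to the Schouten tensor, also gives (a) for real-analytic metrics with harmonic Weyl tensor. We do not know whether (b) remains true for $k\ge3$.
\end{remark}

\section{Integration along the leaves}\label{il}
The volume of the leaves and the transverse volume of $|\theta|^2$ define a measure $\mu$ on $\cN$. It is finite, being $|\det S|^{-1}$ times the Riemannian measure. The following are leafwise versions of theorems of Gaffney \cite{gaffney} and Yau \cite{yau}.

\begin{lemma}\label{stoks}
Let $\mathcal{E}\subseteq\cN$ be a saturated Borel set, and let $\eta,u$ be Borel on $\mathcal{E}$ and smooth along the leaves.
\begin{enumerate}
\item[(a)] If $\eta$ is a tame form of bidegree $(m-1,n-m)$ and $d_L\eta$ is integrable, then $\int_{\mathcal{E}}d_L\eta=0$.
\item[(b)] If a function $u\ge0$ in $L^2(\mu)$ is subharmonic along the leaves, it is constant on almost every leaf.
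\end{enumerate}
\end{lemma}
\begin{proof}
Exhaust $\cN$ by compact sets $\mathcal{C}_j$, and put $\varphi_j=\max\,(0,1-\operatorname{dist}(\,\cdot\,,\mathcal{C}_j))$, the distance being measured along the leaves. By Lemma~\ref{compl}, $\varphi_j$ has compact support. Its leafwise gradient has length at most $1$, and vanishes almost everywhere on $\mathcal{C}_j$. A partition of unity in flow boxes and Fubini's theorem justify integration by parts with the factor $\varphi_j$. In (a), $\eta$ is the contraction of $\mu$ with an integrable section $\xi$ of $V$, and $|\int\varphi_jd_L\eta|\le\int_{\mathcal{E}\smallsetminus\mathcal{C}_j}|\xi|\,d\mu\to0$. In (b), Caccioppoli's inequality, applied first in flow boxes to get local integrability, gives $\int\varphi_j^2|\nabla u|^2d\mu\le4\int_{\mathcal{E}\smallsetminus\mathcal{C}_j}u^2d\mu\to0$.
\end{proof}

\begin{remark}\label{reebs}
On a saturated open set whose leaves have compact universal coverings $L$, an integrable $n$-form has integral zero if its integral over each $L$ is zero. This follows from Reeb stability and Fubini's theorem.
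\end{remark}

\begin{lemma}\label{tamed}
On each $\cN_r$, the forms $\varOmega$ and $\psi$, and all leafwise covariant derivatives of $\psi$, are tame. Hence so are $F$ and its leafwise derivatives.
\end{lemma}
\begin{proof}
The projection onto $V$ and the field $H$ are bounded and subanalytic on $\cN_r$. Thus $\psi$, $\psi_j$ and $\zeta$ are tame. By Lemma~\ref{gauss}, so are $\varOmega$ and $\psi_{ij}$. The contracted Ricci identity for $\psi_{ij}=A_{ij}\psi+\delta_{ij}\zeta$ reads
\begin{equation}\label{dze}
(m-1)\nabla_i\zeta=\nabla_j(A_{ij}\psi)-\nabla_i(A_{jj}\psi)-\mathrm{Ric}^L_{ij}\psi_j.
\end{equation}
All leafwise derivatives of $A$ and $R^L$ are bounded on $\cN_r$, and induction completes the proof.
\end{proof}

\section{A transgression formula}\label{tf}
We use the standard tractor bundle $\cT=\bbR\oplus TL\oplus\bbR$ of $L$; see \cite{beg}. It carries the quadratic form $2\sigma\tau+|X|^2$ and the metric connection
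\[
\nabla^\cT_i(\sigma,X,\tau)=\big(\sigma_i-\la X,X_i\ra,\ \nabla_iX+\tau X_i+\sigma\rho X_i,\ \tau_i-\la\rho X_i,X\ra\big),
\]
where $\rho$ is the Schouten tensor of $L$. When $m=2$, one chooses instead any symmetric $\rho$ whose trace is the Gaussian curvature, and lets it change under conformal rescalings as a Schouten tensor does. Such a choice is a M\"obius structure \cite{calderbank}. The connection, and the operator
\[
\mathcal{D}\sigma=\big(\sigma,\ \nabla\sigma,\ -(\Delta\sigma+\sigma\tr\rho)/m\big)
\]
on densities of weight one, are conformally invariant. A conformal field $F$ with $\operatorname{div}F=mf$ acts on $\cT$ by
\[
\cL_F(\sigma,X,\tau)=(F\sigma-f\sigma,\ [F,X]+fX-\sigma\nabla f,\ F\tau+f\tau+Xf),
\]
and $\cL_F\mathcal{D}\sigma=\mathcal{D}(F\sigma-f\sigma)$. It preserves $\nabla^\cT$ if $m\ge3$, or if $m=2$ and $F$ preserves the M\"obius structure. One then has the equivariant curvature $R^\cT_F=R^\cT+\cL_F-\nabla^\cT_F$ of \cite[Section 7.1]{bgv}. We apply all this to the field $F$ of (\ref{ckf}), whose coefficients have even degree and hence commute with all forms.

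\begin{lemma}\label{trans}
If $F$ preserves $\nabla^\cT$, then, along $L$,
\begin{equation}\label{tgr}
\varPhi(R)=\varPhi(R^\cT_F\oplus\varOmega)+d_L\eta,
\end{equation}
for a form $\eta$ of bidegree $(m-1,n-m)$ given by a universal formula. It is tame on any saturated Borel subset of $\cN_r$ on which $\rho$ and $\nabla\rho$ are Borel and bounded.
\end{lemma}
\begin{proof}
Write $\mathcal{D}\psi=(\psi,\psi_jX_j,\chi)$. Lemma~\ref{gauss} gives $\psi^T\chi=-f$. Let $\varPsi:\cT\to\cY$ be the inner product with $\mathcal{D}\psi$; its coefficients lie in $\Lambda^1\cY^*$. On $\cT\oplus\cY$ consider
\[
\nabla^t=\nabla^\cT\oplus d_L+ta,\qquad a=\begin{bmatrix}0&-\varPsi^*\\ \varPsi&0\end{bmatrix},\qquad\cL=\cL_F\oplus(\nabla_F+\varOmega),
\]
with $\cL$ extended to forms on $L$ by the Lie derivative. Applying $\mathcal{D}$ to (\ref{ckf}.b) we see that $\cL$ commutes with $a$, and hence with $\nabla^t-\iota_F$. So $R_t=(\nabla^t-\iota_F)^2+\cL$ satisfies the Bianchi identity $[\nabla^t-\iota_F,R_t]=0$. Explicitly, as $\iota_Fa=0$,
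\[
R_t=R^\cT_F\oplus\varOmega+t\,\nabla^0a+t^2a^2.
\]
The Chern--Weil formula, based on $d(\tr R_t^p)/dt=p\,(d_L-\iota_F)\tr(aR_t^{p-1})$, shows that $\varPhi(R_1)-\varPhi(R_0)$ lies in the image of $d_L-\iota_F$. The operator $\iota_F$ contributes nothing in bidegree $(m,n-m)$. Thus $\varPhi(R_1)=\varPhi(R_0)+d_L\eta$, and Lemma~\ref{tamed} gives tameness of $\eta$.

It remains to prove that $\varPhi(R_1)=\varPhi(R)$. Let $\mathbf{x}=(0,0,1)\in\cT$. We have
\begin{gather*}
R^\cT\mathbf{x}=0,\qquad(\cL_F-\nabla^\cT_F)\mathbf{x}=(0,-F,f),\qquad\la\nabla^\cT\mathcal{D}\psi,\mathbf{x}\ra=0,\\
-\varPsi^*\varPsi\mathbf{x}=-(\psi^T\psi,\ \psi_j^T\psi\,X_j,\ \chi^T\psi)=(0,F,-f).
\end{gather*}
Hence the skew-adjoint matrix $R_1$ annihilates $\mathbf{x}$. Its powers have the same traces as those of the matrix $R'$ which it induces on $\mathbf{x}^\perp/\bbR\mathbf{x}=TL\oplus\cY$.

In the tangential block of $R'$, the term $R^\cT$ gives $R^L-(\rho e)\diamond e$. By (\ref{ckf}.a), $\cL_F-\nabla^\cT_F$ sends $X_i$ to $-\psi_i^T\psi_jX_j$, and this cancels the contribution of $-\varPsi^*\varPsi$. The mixed block of $R'$ is $e^i(\psi_{ij}+\delta_{ij}\chi+\rho_{ij}\psi)$, and its normal block is $\varOmega-\psi_j\psi_j^T-\chi\diamond\psi$. Therefore $R'=R^\natural+v'\diamond\epsilon$ with $v'=(-\rho e,-\chi)$, that is, $R'=R+(v'-v)\diamond\epsilon$. Since $R\epsilon=0$ and $v'^T\epsilon=-f=v^T\epsilon$, Lemma~\ref{strip} applies.
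\end{proof}

If $\nabla^\cT$ is flat, $R^\cT_F\oplus\varOmega$ has bidegree $(0,2)$, and so
\begin{equation}\label{flt}
\varPhi(R)=d_L\eta\quad\text{whenever $\nabla^\cT$ is flat and preserved by $F$.}
\end{equation}

\section{Proof of Theorem~\ref{multp}}\label{pm}
Choose $\varPhi$ with $\int_M\varPhi(R)\ne0$. By (\ref{odd}) and analyticity, $m$ is even on every component of $\cN$. If $\ell=1$, the assertion says that $g$ is not conformally flat, which follows from Lemma~\ref{strip}. Let $\ell\ge2$, and call a component $N$ of $\cN$ {\it exceptional\/} if $m=2$, or if $m\ge4$ and all of its leaves are conformally flat. We claim that
\begin{equation}\label{exc}
\textstyle\int_N\varPhi(R)=0\quad\text{for every exceptional component $N$.}
\end{equation}
It suffices to prove this for each $N\cap\cN_r$. When $m\ge4$, use (\ref{flt}) and Lemma~\ref{stoks}(a).

Let $m=2$. We divide $N\cap\cN_r$ into three saturated sets, according as $L$ is conformally a sphere, the plane, or the disc. These sets, and the canonical structures on $L$ used below, are Borel. In fact, the conformal coverings of leaves by a given model surface form a Borel set of smooth maps, so that the three sets, and the graphs of those structures, are Suslin sets. In a uniformizing coordinate $z$, the components (\ref{fyz}) of $F$ relative to an orthonormal basis of $\cY$ are holomorphic vector fields $f_\nu(z)\,\partial_z$.

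On a sphere these fields preserve the standard flat M\"obius structure, and we use (\ref{flt}) with Remark~\ref{reebs}.

On the plane we use the M\"obius structure of $|dz|^2$. By Lemma~\ref{compl}, each point of $L$ is the centre of an isothermal unit disc with uniformly controlled conformal factor, and $z$ is univalent on it. Koebe's distortion theorem now bounds, uniformly, all derivatives of $\log(g/|dz|^2)$ of positive order. So $\rho$ and $\nabla\rho$ are bounded, and $\sum|f_\nu'|^2\le\mathrm{const}\cdot(|F|^2+|\nabla F|^2)$. The function $\log(1+\sum|f_\nu'|^2)$ does not depend on the choices made. It is subharmonic, and lies in $L^2(\mu)$ by (\ref{log}). Lemma~\ref{stoks}(b) makes it constant on almost every leaf. Then all $f_\nu''$ vanish, and $F$ preserves the M\"obius structure. Again (\ref{flt}) and Lemma~\ref{stoks}(a) apply.

On the disc, the Schwarz lemma bounds the Poincar\'e metric by a constant times $g$. Hence the subharmonic function $\log[1+(1-|z|^2)^{-2}\sum|f_\nu|^2]$ lies in $L^2(\mu)$, and is constant on almost every leaf. The maximum principle then gives $F=0$. Take $\rho$ to be a multiple of $g$. As $R^\cT_F=R^\cT$ has bidegree $(2,0)$ and $m=2$, we get $\varPhi(R^\cT_F\oplus\varOmega)=0$. Lemmas~\ref{trans} and~\ref{stoks}(a) complete the proof of (\ref{exc}).

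Finally, join any two points of $U$ by a geodesic. By Remark~\ref{merom}, continuation of an eigenvalue along it preserves both $m$ and the vanishing of the full jet of the Weyl tensor of the leaves. So the union of the exceptional components has the same number $d$ of sheets over all points of $U$. Now (\ref{exc}) gives $d\int_M\varPhi(R)=0$, and $d=0$, as required.

\section{Homogeneous leaves: part one}\label{h1}
In this section and in Sections~\ref{ce}--\ref{pt} we assume, aiming at a contradiction, that
\begin{equation}\label{hyp}
s_k(M)\ne0\quad\text{and}\quad\ell\ge2.
\end{equation}
The conclusions of Theorem~\ref{multp} then hold, and $\tr R^{2k}\ne0$ on a dense open set.

For $X,X'\in V_a$ and $Y,Y'\in V_b$, where $a\ne b$, let
\begin{equation}\label{kab}
\cK(X,X';Y,Y')=\sum_{d\ne a,b}\frac{\la C(X,Y),P_dC(X',Y')\ra+\la C(X',Y),P_dC(X,Y')\ra}{(\lambda_d-\lambda_a)(\lambda_d-\lambda_b)},
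\end{equation}
with $C(X,Y)=(\nabla_XB)Y$. This expression is symmetric in $a$ and $b$. It arises as follows. Let a symmetric-matrix-valued function $S$ on a Riemannian manifold have eigenvalues $h_b$ of constant multiplicities, and put $E_i^{bd}=P_bS_iP_d$. Differentiating $(S-h_b)P_b=0$ twice, we get
\begin{equation}\label{prt}
P_bS_{ij}P_b=(h_b)_{ij}P_b-\cK^b_{ij},\qquad\cK^b_{ij}=\sum_{d\ne b}\frac{E_i^{bd}E_j^{db}+E_j^{bd}E_i^{db}}{h_b-h_d}.
\end{equation}
For our $S$ on a leaf of $V_a$, one has $h_b=1/(\lambda_b-\lambda_a)$ and $E_i^{bd}=-h_bh_dP_b(\nabla_iB)P_d$, so that $\cK^b=h_b\cK$.

\begin{lemma}\label{spans}
At any point of $U$ with $\tr R^{2k}\ne0$, and for any $a$, the vectors $F_{yz}$ associated with $V=V_a$ span $V_a$.
\end{lemma}
\begin{proof}
For distinct $b,c\ne a$ and $X\in V_a$, let $C^{bc}_X\in V_b\otimes V_c$ be the restriction of $C(X,\cdot\,,\cdot)$. By (\ref{fyz}), the orthogonal complement in $V_a$ of all $F_{yz}$ is the common kernel $Z$ of the maps $C^{bc}$. Assuming that $Z\ne0$, we show that $\tr R^{2k}=0$.

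For sections $Y$ of $V_b$ and $Y'$ of $V_c$ one has $\la\nabla_XY,Y'\ra=C(X,Y,Y')/(\lambda_b-\lambda_c)$, and similarly for any two distinct eigenbundles. As the splitting $\bigoplus V_a$ is adapted, it follows, for $X,X',X''\in V_a$, $A=A(X,X'')$ and $A'=A(X',X'')$, that
\begin{align*}
(\lambda_b-\lambda_c)(\nabla_XR)(X',Y,X'',Y')&=C(X,A'Y,Y')-C(X,Y,A'Y'),\\
(\lambda_a-\lambda_c)(\nabla_YR)(X,X',X'',Y')&=C(X,Y,A'Y')-C(X',Y,AY')\\
&\qquad+C(R(X,X')X'',Y,Y').
\end{align*}
The second Bianchi identity therefore becomes
\begin{equation}\label{bia}
C^{bc}_{R(X,X')X''}=\cA(X',X'')\,C^{bc}_X-\cA(X,X'')\,C^{bc}_{X'},
\end{equation}
where $\cA=[(\lambda_c-\lambda_a)A\otimes1+(\lambda_a-\lambda_b)1\otimes A]/(\lambda_b-\lambda_c)$ takes values in self-adjoint operators on $V_b\otimes V_c$. Take the inner product of (\ref{bia}) with $C^{bc}_{X'''}$ and sum cyclically over $X,X',X'''$. We see that $\cG^{bc}=(C^{bc})^*C^{bc}$ is compatible with $R|_{V_a}$. So is any sum of these nonnegative operators. By Lemma~\ref{dshen}, so is the projection onto any sum of their images. The sum of all the images is $Z'=V_a\cap Z^\perp$.

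By Lemma~\ref{gauss} and (\ref{prt}), for $Y,Y'\in V_b$,
\begin{equation}\label{aij}
\la A_{ij}Y,Y'\ra=-\cK(X_i,X_j;Y,Y')+h_b^{-1}(h_b)_{ij}\la Y,Y'\ra-\delta_{ij}\la\zeta(Y),Y'\ra.
\end{equation}
The first term vanishes if $X_i\in Z$. Hence, for a traceless $\omega\in S^2Z$, the operator $A(\omega)$ is scalar on each $V_b$. Define $A(\omega)$ on $Z'$ by the same formula $A(X,X')Y=R(X,Y)X'$. By (\ref{bia}), it is scalar on the image of each $\cG^{bc}$. Thus $Z'$ is the orthogonal sum of joint eigenspaces $Z_1,Z_2,\dots$ of all $A(\omega)$, each of which is a sum of such images.

Now remove the last two terms of (\ref{aij}) from $R$, for all $b$. By Remark~\ref{mixed}, $\tr R^{2k}$ is unchanged. The splitting formed by $Z$, the $Z_s$ and the $V_b$ is adapted to the new tensor, since every term of (\ref{kab}) involves just one $Z_s$. The mixed components of $Z$ and $V_b$ are now zero. Those of $Z$ and $Z_s$ have the form $J\otimes g+g\otimes J'$, and may be removed as well. What remains is a direct sum of curvature tensors on the proper subspaces $Z$ and $Z^\perp$, for which the $n$-form $\tr R^{2k}$ vanishes.
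\end{proof}

Let $W$ be the Weyl tensor of the leaves. Due to umbilicity, it is the Weyl part of $R|_V$, and so it is bounded. Where $W\ne0$, set
\[
w=|W|^{-1/2},\qquad\hat g=w^{-2}g|_V.
\]
The leafwise metric $\hat g$ is conformally invariant. It is thus preserved by the flows of basic sections of $V^\perp$, and the $F_{yz}$ are $\hat g$-Killing fields.

\begin{lemma}\label{homog}
One has $W\ne0$ everywhere, and $H$, $\log w$, $d\log w$ are bounded on $\cN$. The leaves in any component $N$ of $\cN$ all have isometric universal coverings $(L,\hat g)$, which are homogeneous.
\end{lemma}
\begin{proof}
Let $N'$ be a component of $\{W\ne0\}$ in $N$. The scalar curvature invariants of $\hat g$ are constant along $V^\perp$ and along all $F_{yz}$. By Lemma~\ref{spans} they are constant on $N'$. Hence the Schouten tensor of $\hat g$, which equals $\rho+w^{-1}\Hess w-w^{-2}|dw|^2g/2$, has bounded $g$-norm. Here all derivatives are leafwise. With $q=|dw|^2/w$ we obtain, on $N'\cap\cN_r$,
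\[
\Hess w=qg/2+O(w),\qquad\text{and so}\qquad|dq|\le c\,|dw|
\]
for a constant $c>0$. Along a unit-speed trajectory of $-\nabla w$, the function $q-cw$ is therefore nondecreasing. If it were positive at some point, the trajectory would exist for all positive times, by Lemma~\ref{compl}, and $\sqrt w$ would decrease along it at a rate $\sqrt q/2$ bounded away from zero. This is impossible. Thus $q\le cw$, that is, $|d\log w|^2\le c$ along the leaves. For $Y\in V^\perp$, invariance of $\hat g$ gives $Y\log w=-\la H,Y\ra$. So $d\log w$ is bounded on $N'\cap\cN_r$. It follows that $N'=N$ and, by curve selection, that $\log w$ is bounded on $N\cap\cN_r$.

Consequently, the leaves are $\hat g$-complete. Nearby leaves are locally isometric and analytic, and so their universal coverings are isometric. By Lemma~\ref{spans}, the isometry group of $(L,\hat g)$ has an open orbit, and hence is transitive.

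If $|H|$ is large on a leaf, the Gauss equation and Bishop's inequality bound the $g$-volume of $L$, and hence its $\hat g$-volume, by a constant times $|H|^{-m}$. As $(L,\hat g)$ is fixed, $H$ is bounded on $N$. Since $\cN$ has finitely many components, the proof is complete.
\end{proof}

We call a compact, simply connected, homogeneous Riemannian manifold $(L,\hat g)$ {\it essential\/} if one of the equivariant characteristic numbers
\[
I_j(\xi)=\int_L\tr(\hat R-\hat\nabla\xi)^{2j},\qquad j\ge1,
\]
is nonzero for some Killing field $\xi$. These polynomials in $\xi$ may be computed using any invariant connection in $TL$.

\begin{lemma}\label{essen}
For every component $N$ of $\cN$, the space $(L,\hat g)$ is compact and essential.
\end{lemma}
\begin{proof}
Continue an eigenvalue along a geodesic joining two points of $U$. As $|W|$ is bounded away from zero, Remark~\ref{merom} shows that the scalar curvature invariants of $\hat g$, of all orders, are meromorphic along the geodesic. Being locally constant, they are constant. They separate the $\mathrm{O}(m)$-orbits of curvature jets, and so they determine $(L,\hat g)$. Hence the components with a given $(L,\hat g)$ have, together, a constant number of sheets over $U$. By (\ref{hyp}), it suffices to prove that $\int_N\tr R^{2k}=0$ when $L$ is not compact and essential.

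If $L$ is compact, then $\cT\cong\bbR\oplus TL\oplus\bbR$ equivariantly, by means of $\hat g$. So (\ref{tgr}) gives $\int_L\tr R^{2k}=I_k(F)$, and we use Remark~\ref{reebs}.

Let $L$ be noncompact, with the isometry group $\hat G$ and its Lie algebra $\mathfrak{g}$. The locally isometric coverings $p$ of leaves by $L$ form a bundle over $N$ with compact fibres, on which $\hat G$ acts by composition. A left Haar measure and the transverse volume define a measure on this bundle. It is finite, since so is $\mu$. The action multiplies it by the modular function, and must therefore preserve it. Sending $p$ to $\sum p^*F_{yz}\otimes p^*F_{yz}$, with $y,z$ ranging over an orthonormal basis of $\cY$, we obtain a finite $\hat G$-invariant measure on $S^2\mathfrak{g}$.

A linear group preserving a finite measure is bounded on the span of its support, by a well-known argument: otherwise $\gamma_i/\|\gamma_i\|\to\gamma\ne0$ on that span, with $\|\gamma_i\|\to\infty$, and $\gamma_i$ would push the mass outside of $\operatorname{Ker}\gamma$ to infinity. Hence, for almost all $p$, the fields $p^*F_{yz}$ lie in the ideal $\mathfrak{b}\subseteq\mathfrak{g}$ of elements with bounded adjoint orbits. This ideal has a $\hat G$-invariant inner product, and so it is the sum of a compact semisimple ideal $\mathfrak{s}$ and its centre $\mathfrak{z}$. By Lemma~\ref{spans}, it acts transitively on $L$.

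The space of $\mathfrak{s}$-orbits is simply connected and homogeneous under $\mathfrak{z}$. It is thus a vector space $\mathfrak{z}/\mathfrak{z}'$, nonzero since $L$ is noncompact. The orthogonal complement $\mathfrak{z}''$ of $\mathfrak{z}'$ in $\mathfrak{z}$ yields a decomposition $L=L'\times\mathfrak{z}''$, where $L'$ is an $\mathfrak{s}$-orbit, and a $\hat G$-invariant product metric, flat on the second factor. Its Levi-Civita connection gives a $\hat G$-invariant connection in $\cT\cong\bbR\oplus TL\oplus\bbR$. The curvature of the latter is annihilated by contraction with $\mathfrak{z}''$, and so its equivariant characteristic forms have no components of degree $m$ on $L$. Its difference from $\nabla^\cT$ is $\hat G$-invariant. Hence it descends to the leaves and, by Lemma~\ref{homog}, is bounded along with its covariant derivative. A second Chern--Weil transgression now shows that $\tr(R^\cT_F)^{2k}$ is $d_L$ of a tame form. By (\ref{tgr}) and Lemma~\ref{stoks}(a), $\int_N\tr R^{2k}=0$.
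\end{proof}

\section{Homogeneous leaves: part two}\label{h2}
In this section $(L,\hat g)$ is any essential space. We write $L=G/K$, where $G$ is the identity component of the isometry group, so that $K$ is connected. A tensor at a point is called {\it invariant\/} if it is fixed by the isotropy subgroup of $G$.

\begin{theorem}\label{rigid}
An essential space has the following three properties.
\begin{enumerate}
\item[(a)] Every self-adjoint operator compatible with $\hat R$ at a point is invariant.
\item[(b)] Every Codazzi tensor on a connected open set is a constant multiple of $\hat g$.
\item[(c)] A function on a connected open set, with a Hessian which is invariant at each point, is constant.
\end{enumerate}
\end{theorem}

We begin with some consequences of the localization formula \cite[Section 7.2]{bgv}. First, $K$ contains a maximal torus of $G$, or else a generic $\xi$ would have no zeros. Thus $G$ has trivial centre, and $L$ is the product of homogeneous spaces of the simple factors of $G$. All $I_j$ vanish for a nontrivial product, and so $G$ is simple. Let $\varSigma=\varSigma_K\cup\varSigma_\fm$ be the partition of the roots corresponding to $\mathfrak{g}=\mathfrak{k}\oplus\fm$. On the Lie algebra of the torus, $I_j$ is a constant multiple of the average of $\varepsilon^{-1}\sum\alpha^{2j}$ over the Weyl group, where $\varepsilon=\prod\alpha$, and $\alpha$ ranges over the positive roots in $\varSigma_\fm$. It follows that
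\begin{equation}\label{ref}
\text{no reflection $s_\alpha$ with $\alpha\in\varSigma_\fm$ preserves $\varSigma_K$.}
\end{equation}
Namely, such a reflection would fix the product of the positive roots in $\varSigma_K$, which is not divisible by $\alpha$. It would thus change the sign of $\varepsilon$, making all $I_j$ zero. In particular, $\varSigma_K$ is not invariant under the Weyl group. For $G=G_2$, (\ref{ref}) leaves only the symmetric space $G_2/\mathrm{SO}(4)$.

On the root plane $\fm_\alpha$, the metric $\hat g$ is $x_\alpha>0$ times a fixed bi-invariant inner product. Put $x_\alpha=0$ for $\alpha\in\varSigma_K$. Choose complex root vectors $X_\alpha$, $\alpha\in\varSigma_\fm$, with $X_{-\alpha}=\overline{X_\alpha}$ and $\hat g(X_\alpha,X_{-\alpha})=1$. The Levi-Civita connection corresponds \cite[Chapter X]{kn} to the map $\varLambda:\fm\to\mathfrak{so}(\fm)$ with
\begin{equation}\label{nom}
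\varLambda(X_\alpha)X_\beta=\frac{x_{\alpha+\beta}+x_\beta-x_\alpha}{2x_{\alpha+\beta}}\,[X_\alpha,X_\beta]
\end{equation}
if $\alpha+\beta\in\varSigma_\fm$, and $\varLambda(X_\alpha)X_\beta=0$ otherwise. Covariant derivatives of $G$-invariant tensor fields are given by the action of $\varLambda$, and
\begin{equation}\label{cur}
\hat R(X,Y)=[\varLambda(X),\varLambda(Y)]-\varLambda([X,Y]_\fm)-\operatorname{ad}\,[X,Y]_{\mathfrak{k}}.
\end{equation}
For $\kappa(\alpha,\beta)=\hat R(X_\alpha,X_\beta,X_{-\beta},X_{-\alpha})$ these formulae give $\kappa(\alpha,-\alpha)=|\alpha|^2/x_\alpha$ and, if $\beta\ne\pm\alpha$,
\begin{equation}\label{kap}
x_\alpha x_\beta\,\kappa(\alpha,\beta)=\frac{N_{\alpha,\beta}^2}2\,(x_\alpha+x_\beta-x_{\alpha+\beta})-\frac{N_{\alpha,-\beta}^2}4\Big[x_{\alpha-\beta}-\frac{(x_\alpha-x_\beta)^2}{x_{\alpha-\beta}}\Big].
\end{equation}
The bracket is read as $0$ when $\alpha-\beta\notin\varSigma_\fm$. As usual, $N_{\alpha,\beta}^2=N_{\beta,\alpha}^2=q(r+1)|\alpha|^2/2$, where $\beta-r\alpha,\dots,\beta+q\alpha$ is the $\alpha$-string through $\beta$.

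\begin{proof}[Proof of {\rm(a)}]
The compatible operators form a $K$-module $\mathcal{J}$, which is closed under squaring by Lemma~\ref{dshen}. Suppose that it is a nontrivial module, and let $J\ne0$ in its complexification have a weight $\gamma$ of maximal length. Then $J^2=0$. We have $JX_{-\alpha}=c_\alpha X_{\alpha'}$, where $\alpha'=\gamma-\alpha$ and $c_\alpha=c_{\alpha'}$. Let $\varTheta=\{\alpha\in\varSigma_\fm:c_\alpha\ne0\}$. The image of $J\bar J+\bar JJ\in\mathcal{J}$ is the sum of $\fm_\alpha$ over $\alpha\in\varTheta$. By Lemma~\ref{dshen} and the first Bianchi identity,
\begin{equation}\label{sep}
\hat R(X_\alpha,X_{-\alpha})X_\beta=0\quad\text{and}\quad\kappa(\alpha,\beta)=\kappa(\alpha,-\beta)\quad\text{if $\alpha\in\varTheta$, $\beta\notin\pm\varTheta$.}
\end{equation}

We claim that $\alpha'=\alpha$ for all $\alpha\in\varTheta$. Suppose not. Then $\alpha-\alpha'\notin\varSigma_K$. Otherwise, applying to $J$ the root vectors of $\pm(\alpha-\alpha')$, we would see that $2\alpha$ and $2\alpha'$ are weights, and one of them is longer than $\gamma$. Next, $JX_\alpha=0$, as $J^2=0$. The compatibility relation for $X_\alpha,X_{-\alpha},X_{-\alpha'}$, paired with $X_{-\alpha}$, and its counterpart with $\alpha,\alpha'$ switched, give
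\[
\kappa(\alpha,-\alpha)=\kappa(\alpha,-\alpha')=\kappa(\alpha',-\alpha').
\]
Rescale so that this common value is $1$ and, say, $1=|\alpha|\le|\alpha'|$. Then $x_\alpha=1$ and $x_{\alpha'}=|\alpha'|^2$. Consider (\ref{kap}) with $\beta=-\alpha'$; its left-hand side equals $|\alpha'|^2$. For $G_2/\mathrm{SO}(4)$ the right-hand side is zero, as $[\fm,\fm]\subseteq\mathfrak{k}$. So $G\ne G_2$, and $N^2_{\alpha,-\alpha'}\le1$.

If $|\alpha'|=1$, the right-hand side is less than $1$, since $x_{\alpha-\alpha'}>0$ whenever $\alpha-\alpha'$ is a root. Hence $|\alpha'|^2=2$. The first term on the right is then at most $3/2$, and so $\gamma\in\varSigma_\fm$. As $\alpha'$ is long, neither $\alpha-\alpha'$ nor $\gamma+\alpha'$ is a root, and $N^2_{\alpha,\alpha'}=N^2_{\alpha',-\gamma}=1$. Our equality becomes $x_\gamma^2+8x_\gamma-1=0$. However, $\gamma\notin\pm\varTheta$, since $0$ and $2\gamma$ are not roots. So $\kappa(\alpha',\gamma)=\kappa(\alpha',-\gamma)$, which by (\ref{kap}) reads $x_\gamma^2-6x_\gamma+1=0$. Adding the two equations we contradict $x_\gamma>0$. This proves the claim.

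Thus $\varTheta=\{\alpha\}$, with $\alpha=\gamma/2$. Fix an $\alpha$-string not containing $\pm\alpha$. The span of the $X_\beta$, for the roots $\beta\in\varSigma_\fm$ in this string, is invariant under $\varLambda(X_{\pm\alpha})$. Taking the trace of $\hat R(X_\alpha,X_{-\alpha})$ on it, and using (\ref{cur}) and (\ref{sep}), we find that the sum of $\la\beta,\alpha\ra$ over these $\beta$ is zero. A string has at most four elements, and so a subset of it with this property is symmetric under $s_\alpha$. Hence $s_\alpha$ preserves $\varSigma_\fm$, contrary to (\ref{ref}).
\end{proof}

The irreducible $K$-summands $\fm_i$ of $\fm$ are inequivalent, and each is a sum of root planes. Let $\varPi_i$ be the corresponding $G$-invariant projections of $TL$. A field of invariant symmetric tensors has the form $J=\sum c_i\varPi_i$, with some functions $c_i$. Given a vector $Y$, choose a unit vector $X\perp Y$ in a root plane contained in $\fm_i$. As $\varLambda(X)X=0$,
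\begin{equation}\label{dci}
(\hat\nabla_YJ)(X,X)-(\hat\nabla_XJ)(Y,X)=Yc_i.
\end{equation}

\begin{proof}[Proof of {\rm(b)}]
By (a) and (\ref{dci}), a Codazzi tensor is $\sum c_i\varPi_i$ with constant $c_i$, and so it extends to a $G$-invariant Codazzi tensor on $L$. Suppose that it has $r\ge2$ eigenvalues. Each eigenbundle is integrable, and hence tangent to the fibres of a fibration $G/K\to G/K'$; here $K'$ is closed since it has maximal rank. The orthogonal complement of the eigenbundle is pulled back from $G/K'$, so that its equivariant characteristic numbers on $L$ vanish. The sum of the $r$ complements is the sum of $r-1$ copies of $TL$. Thus all $I_j$ vanish, which is a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
If $\Hess\varphi=\sum c_i\varPi_i$, then (\ref{dci}) and the Ricci identity express $dc_i$ linearly through $d\varphi$. Averaging over $K$ makes this expression invariant. The triples $(\varphi,d\varphi,(c_i))$ are then the parallel sections of a $G$-invariant, and hence analytic, connection. As $L$ is simply connected, they extend to $L$. So the solutions $\varphi$ form a $G$-module, which embeds $K$-equivariantly in the sum of $\fm^*$ and a trivial module. Its nonzero weights thus lie in $\varSigma_\fm$.

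Suppose that it has some. They then include all the short roots (all the roots, if there is only one length). By (\ref{ref}), $\varSigma_K$ is a nonempty proper subset of the long roots. So no long root is a weight, and there is a long root $\beta\in\varSigma_\fm$. The long root planes in $\fm$ span a $G$-invariant distribution, annihilated by $d\varphi$ for all solutions $\varphi$. Choose a short root $\alpha$ such that $\gamma=\alpha+\beta$ is a short root, and a solution with $d\varphi(X_\gamma)\ne0$. Then
\[
0=\Hess\varphi\,(X_\alpha,X_\beta)=-d\varphi(\varLambda(X_\alpha)X_\beta),
\]
and (\ref{nom}) gives $x_\gamma+x_\beta=x_\alpha$. The same argument for $-\alpha=-\gamma+\beta$ gives $x_\alpha+x_\beta=x_\gamma$. Thus $x_\beta=0$, which is absurd. The module is therefore trivial, and $\varphi$ is constant.
\end{proof}

\section{Collisions of eigenvalues}\label{ce}
We return to (\ref{hyp}). By Lemma~\ref{essen}, Theorem~\ref{rigid} applies to the leaves of every $V_a$. Fix a component $U_0$ of $U$ and an index $a$. Along the leaves of $V_a$ set $\hat S=S/w$, and let $h_b=1/[w(\lambda_b-\lambda_a)]$ now denote the eigenvalues of $\hat S$. We say that distinct $b,c\ne a$ are {\it linked\/} if $C(V_a,V_b,V_c)$ is not identically zero on $U_0$.

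\begin{lemma}\label{gapco}
If $b$ and $c$ are linked, $h_b-h_c$ is constant along $V_a$ in $U_0$.
\end{lemma}
\begin{proof}
In this proof the frames and derivatives on the leaves of $V_a$ refer to $\hat g$. By (\ref{fyz}), the entries of $[\hat S,d\hat S]$ are the $1$-forms $\hat g$-dual to the Killing fields $F_{yz}$. The Killing equation says that $\hat S_{ij}$ commutes with $\hat S$. So $\hat S_{ij}$ is block-diagonal, and (\ref{prt}), applied to $\hat S$, gives its blocks:
\begin{equation}\label{sig}
\sigma^b_{ij}=(h_b)_{ij}-\cK^b_{ij},
\end{equation}
where $\cK^b$ is a scalar multiple of the tensor (\ref{kab}). We use both the diagonal and the off-diagonal blocks of the Ricci identity
\begin{equation}\label{ric}
\hat\nabla_i\hat S_{jp}-\hat\nabla_j\hat S_{ip}=-\hat R_{ijpq}\hat S_q.
\end{equation}

{\it Diagonal blocks.} Subtracting from them the Ricci identity for $h_b$, we see that $\cK^b$ is a Codazzi tensor valued in $\operatorname{End}V_b$, relative to the connection $P_b\nabla$. Along $V_a$, the parallel transport of this connection agrees, up to a scalar factor, with the transport by flows of fields which are basic for the foliation $V_b$. This is due to the first equation of (\ref{umb}) for $V_b$. Those flows are local isometries between the leaves of $V_b$, with their metrics $\hat g$. Hence the projections $\varPi_i$ of $V_b$ are parallel along $V_a$, and each $\tr(\cK^b\varPi_i)$ is an ordinary Codazzi tensor. Theorem~\ref{rigid}(b) yields
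\begin{equation}\label{one}
\tr(\cK^b_{ij}J)\ \text{ is a multiple of $\delta_{ij}$, for every invariant self-adjoint $J$ on $V_b$.}
\end{equation}
Now take $J=\mathrm{Id}$, and switch the roles of $a$ and $b$. As (\ref{kab}) is symmetric in $a,b$, we also get
\begin{equation}\label{two}
\cK^b_{ii},\ \text{ and hence $\sigma^b_{ii}$, is a multiple of the identity of $V_b$.}
\end{equation}
Both statements hold for $c$ as well.

{\it Off-diagonal blocks.} Write $\varphi=h_b-h_c$ and $E_i=P_b\hat S_iP_c$. Define self-adjoint operators $\cA_{ij}$ on $\operatorname{Hom}(V_c,V_b)$ by $\cA_{ij}E=\sigma^b_{ij}E-E\sigma^c_{ij}$. Differentiating $[\hat S,\hat S_{jp}]=0$, we get $\varphi P_b(\hat\nabla_i\hat S_{jp})P_c=\cA_{jp}E_i$. With $\cG_{ij}=\la E_i,E_j\ra$ and $\cA_{jp,iq}=\la\cA_{jp}E_i,E_q\ra$, (\ref{ric}) thus implies that
\begin{equation}\label{key}
\cA_{jp,iq}-\cA_{ip,jq}=-\varphi\,\hat R_{ijpr}\cG_{rq}.
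\end{equation}
The cyclic sum over $i,j,q$ shows that $\cG$ is compatible with $\hat R$. By Theorem~\ref{rigid}(a), $\cG$ is invariant, and hence so is the right-hand side of (\ref{key}). The tensor $E$ is a scalar multiple of $C$ restricted to $V_a\times V_b\times V_c$. Permuting $a,b,c$, we conclude that $E_iE_i^T$ on $V_b$ and $E_i^TE_i$ on $V_c$ are invariant as well.

The contractions of (\ref{key}) over $i,q$ and over $i,p$ show that $\cA_{jp,ii}-\cA_{ip,ji}$ and $\cA_{pi,ij}-\cA_{ii,pj}$ are invariant. Since $\cA_{jp,iq}$ is symmetric within each pair of indices, their sum is $\cA_{jp,ii}-\cA_{ii,jp}$. By (\ref{two}), $\cA_{ii,jp}$ is a multiple of $\cG_{jp}$. By (\ref{sig}),
\[
\cA_{jp,ii}=(\tr\cG)\,\varphi_{jp}-\tr(\cK^b_{jp}E_iE_i^T)+\tr(\cK^c_{jp}E_i^TE_i),
\]
and (\ref{one}) makes the last two terms multiples of $\delta_{jp}$. Therefore $\Hess\varphi$ is invariant wherever $\tr\cG\ne0$, that is, on a dense open subset of $U_0$. Theorem~\ref{rigid}(c) completes the proof.
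\end{proof}

\begin{lemma}\label{bound}
All $\nabla P_b$ are bounded on $U$, and $\nabla^\perp H$ is bounded on $\cN$.
\end{lemma}
\begin{proof}
Suppose that some $\nabla P_b$ is unbounded in the directions of some $V_a$. By curve selection, it then tends to infinity along an arc $x(t)$, lying in one component $U_0$ for $t>0$, on which $x$ and all $\lambda_c,P_c,H_c$ are analytic up to $t=0$. Here $H_c$ is the field $H$ for $V_c$; it is bounded by Lemma~\ref{homog}. In view of (\ref{umb}), $b\ne a$, and it suffices to bound the derivative of $P_b$ as an endomorphism of the flat normal bundle of the leaves of $V_a$.

Parametrize the leaf through $x(t)$ by its exponential map, defined on a small ball of vectors $u\in\bbR^m$, and trivialize its normal bundle by radial parallel transport. Due to (\ref{crc}), the parametrization, the tangent spaces and the trivialization are analytic in $(t,u)$, up to $t=0$. So are $S^{-1}=B-\lambda_a$ and $|W|^2$, and hence $w$, by Lemma~\ref{homog}. For $X\in V_a$, (\ref{umb}) gives $X\log|\lambda_c-\lambda_a|=\la H_c,X\ra$ on $U$, which meets each of these leaves in a dense set when $t>0$. Thus $\log|\det S^{-1}|$ has bounded derivatives in $u$. It follows that $\det S^{-1}$ is a power of $t$ times an analytic function without zeros. Consequently, $\hat S$ times a power of $t$ is analytic in $(t,u)$.

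Let $I$ be the class of $b$ under the equivalence relation generated by linking. For a fixed $t>0$ and $u$ near $0$, the projection $P_I=\sum_{c\in I}P_c$ does not depend on $u$. By Lemma~\ref{gapco}, neither do the eigenvalues $\nu_c(t)$, $c\in I$, of the traceless part $\hat S_I$ of $\hat S$ restricted to the image of $P_I$. By analyticity in $u$, on the whole ball $P_I$ commutes with $\hat S$, and $\hat S_I$ has these eigenvalues. Hence
\[
P_b(t,u)=P_I(t)\prod_{c\in I\smallsetminus\{b\}}\frac{\hat S_I(t,u)-\nu_c(t)}{\nu_b(t)-\nu_c(t)}
\]
is an orthogonal projection for all $u$ and all small $t>0$. It is also an analytic function of $(t,u)$ divided by a power of $t$. Being bounded, it is analytic up to $t=0$. Its derivative in $u$ at $u=0$ is thus bounded, which contradicts the choice of the arc.

By (\ref{umb}) and continuity, $S_iS^{-1}$ is now bounded on $\cN$. Treat $\zeta$ as an endomorphism of $V^\perp$. Along a unit-speed leaf geodesic, Lemma~\ref{gauss} and (\ref{dze}) give $(\dot SS^{-1})\dot{}=\zeta+O(1)$ and $|\dot\zeta|\le\mathrm{const}\cdot(1+|\zeta|)$. A large value of $\zeta$ would persist, with a small relative error, over an interval of fixed length, making $\dot SS^{-1}$ large. So $\zeta$ is bounded, and hence so is $\nabla^\perp H$.
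\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pt}
Assume (\ref{hyp}). For a connection $\nabla'$ with the curvature $R'$, let $s(\nabla')=\tr(R')^{2k}$. On $U$ we have the connections $\nabla^a=P_a\nabla$ in $V_a$, and the connections $D_a$ in $V_a^\perp$ given by (\ref{bas}). The $n$-form $s(D_a)$ vanishes, being locally pulled back from a leaf space of dimension less than $n$. The Chern--Weil formula therefore gives
\[
s(\nabla)=s(\nabla^a)+d\eta_a\quad(a=1,\dots,\ell),\qquad s(\nabla)=\sum_as(\nabla^a)+d\eta_0.
\]
Here $\eta_0$ is the transgression form joining $\bigoplus\nabla^a$ to $\nabla$. Similarly, $\eta_a$ is the sum of those joining $\nabla^a\oplus D_a$ to $\nabla^a\oplus\nabla^\perp$, and the latter to $\nabla$. Hence
\begin{equation}\label{fin}
(\ell-1)\tr R^{2k}=d\eta\ \text{ on $U$,}\qquad\text{where }\ \eta=\eta_1+\dots+\eta_\ell-\eta_0.
\end{equation}
By the Gauss--Codazzi equations and (\ref{bas}), $\eta$ is a polynomial in $R$, $P_a$, $\nabla P_a$, $H_a$ and $\nabla^\perp H_a$. It does not depend on the labelling of the eigenvalues, and it is bounded, due to Lemmas~\ref{homog} and~\ref{bound}.

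Almost every line parallel to a coordinate axis meets $U$. Along such a line the components of $\eta$ are meromorphic, by Remark~\ref{merom}, and bounded, so that they are analytic. Being bounded and subanalytic, they also have integrable first derivatives. Thus $\eta$ is of Sobolev class $W^{1,1}$ on $M$, and Stokes's theorem applies. Integrating (\ref{fin}), we obtain $(\ell-1)s_k(M)=0$, contrary to (\ref{hyp}).

Consequently, $s_k(M)\ne0$ implies that $\ell=1$, that is, $B=\lambda\,\mathrm{Id}$. The Codazzi equation then gives $d\lambda=0$, which proves Theorem~\ref{main}.

\end{document}
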